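# Quasi-optimal low-rank time integration of arbitrary order without a normal-component hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The robust error bounds for the midpoint basis-update & Galerkin (BUG) integrator and its high-order successors contain the normal component of the vector field. The rank-adaptive versions also contain the sum of all truncation errors. We construct a randomized basis-update integrator in which both terms are replaced by the best rank-$r$ approximation error of the exact solution. It has order $p+\frac12$ when the solution is $C^{p+1}$, and it uses $O(r)$ matrix–vector products per step on average. The constants are independent of dimension, rank, singular values and number of steps. We prove that the bound is optimal and that randomization is necessary, and we give a version for stiff problems.

## 1. Known results and the new theorem

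Consider
$$\dot A(t)=F(t,A(t)),\qquad A(t)\in\mathbb R^{m\times n},\quad 0\le t\le T .$$
We write $\|\cdot\|$ for the Frobenius norm and $\|X\|_{L^q}=(\mathbb E\|X\|^q)^{1/q}$. Let $[X]_r$ be a best approximation of $X$ of rank at most $r$, and put
$$d_r(X)=\|X-[X]_r\|,\qquad \tau_r=\max_{0\le t\le T}d_r(A(t)).$$

### Previous results

Let $h=T/N$ and $t_i=ih$. For bounded Lipschitz $F$ and solutions with bounded third derivatives, Ceruti, Einkemmer, Kusch and Lubich [1] proved that the midpoint BUG integrator has error at $t_i$ at most
$$C(\delta+\hat\varepsilon+h\varepsilon+h^2+i\vartheta).\tag{1}$$
Here $\delta$ is the initial error and $\vartheta$ is the truncation tolerance. The numbers $\varepsilon$ and $\hat\varepsilon$ bound the component of $F(t,Y)$ normal to the fixed-rank manifold, for all $Y$ near $A(t)$ of the working and the augmented rank, respectively.

Higher orders are known for projected Runge–Kutta methods [2] and Runge–Kutta BUG methods [3]. Hauck, Kusch and Schotthöfer [4] obtain, for general $p$,
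$$C(\delta+\varepsilon+h^p+i\vartheta).\tag{2}$$
Zhang [6], building on Zhang and Hu [5], obtains $C(\delta+\varepsilon+h^p)$ at fixed rank without basis augmentation. All these bounds contain the normal component. Lam, Ceruti and Kressner [7] use randomization and a weaker hypothesis: the flow starting from every rank-$r$ matrix is within $O(h\varepsilon)$ of rank $r$ after time $h$.

Another line of work prescribes the accuracy and compares the resulting ranks with best-approximation ranks. Bachmayr, Dolbeault and Sachsenmaier [8] use iterative thresholding, with a rank bound that deteriorates polynomially in $1/h$. Dolbeault, Sachsenmaier and Zoccolan [9] obtain ranks that are optimal up to a multiplicative factor by embedding recompressions in an explicit integrator.

### The new result

**Assumption A.** $F$ is continuous and $\|F(t,X)-F(t,Y)\|\le L\|X-Y\|$ for all $t,X,Y$. For an integer $p\ge1$, the solution satisfies $A\in C^{p+1}$, $\|\dot A\|\le B$ and $\|A^{(p+1)}\|\le M$. We are given $X_0$ of rank at most $r$, in factored form, with $\|X_0-A(0)\|\le\delta$.

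Nothing is assumed about normal components, neighbouring solutions, or the ranks of the values of $F$. A *product* means the evaluation of $F(t,Y)v$ or $F(t,Y)^\top u$ for one vector.

**Theorem 1.** Let Assumption A hold, let $q\ge2$ be even, and let $N=2^J$ with $J\ge1$. The integrator of Section 2 produces $Y(t)$ of rank at most $r$ with
$$\boxed{\ \sup_{0\le t\le T}\|Y(t)-A(t)\|_{L^q}\le C\big(\delta+\tau_r+\sqrt q\,h^{p+1/2}\big)\ }\tag{3}$$
where $C$ depends only on $p,L,B,M,T$. The integrator makes one forward pass in time and uses

- $O((r+q)N)$ products, at arguments of rank at most $2r+q-1$;
- $O((m+n)(r+q)^2N)$ further operations;
- $O((m+n)(r+q)\kappa)$ storage, where $\kappa\le J$ and $\kappa=O(\log N/\log\log N)$.

The implied constants depend only on $p$, and for $\kappa$ also on $LT$. If $q\ge\log((N+1)/\beta)$, then with probability at least $1-\beta$ the errors at all grid points are simultaneously at most $e$ times the right side of (3).

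For $p=q=2$, the hypotheses are weaker than those of [1], and (1) is replaced by $C(\delta+\tau_r+h^{5/2})$ in mean square. Section 5 proves the following comparisons.

- Up to constant factors in error and rank, (3) recovers (1) and (2).
- Neither $\tau_r$ nor the exponent $p+\frac12$ can be improved.
- No deterministic method using fewer than $\min(m,n)$ products can avoid the term $\varepsilon$.
- SVD step truncation needs working rank of order at least $N$ to achieve (3), even with full access to $F$.

### Idea and credits

We keep the K- and L-steps of BUG, but test against fixed Gaussian matrices and never restart them. They then hold exact linear sketches of an untruncated approximation, so truncation errors do not accumulate.

Feeding the reconstruction back into the same sketches would destroy the independence that sketching estimates require. We therefore run several Picard iterates side by side, each with its own test matrices. Errors in early iterates are damped factorially, so those iterates can use much coarser grids. This keeps the total work linear in $N$.

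The reconstruction formula and the case $q=2$ of Lemma 2 are due to Tropp, Yurtsever, Udell and Cevher [10], building on Clarkson and Woodruff [11]. Fixed test matrices for a given matrix family are analysed in [12]. In [7], sketches are redrawn at each step, and their reuse is tested numerically. Independent copies of a sketch are a known remedy for adaptivity in streaming algorithms [13]. Pipelined correction levels appear in [14]. The gain of half an order from a random quadrature node is classical; see [15] for ODEs.

## 2. The integrator

**Reconstruction.** For a rank parameter $r$, put $k=2r+q-1$ and $\ell=2k+q-1$. Let $\Omega\in\mathbb R^{n\times k}$ and $\Psi\in\mathbb R^{m\times\ell}$ be independent standard Gaussian matrices. Define
$$\mathcal N(Z)=U(\Psi^\top U)^\dagger\,\Psi^\top Z,\qquad U=\operatorname{orth}(Z\Omega),$$
with $\mathcal N(Z)=0$ if $Z\Omega=0$. This is a basis update followed by a least-squares Petrov–Galerkin step. It needs only the sketches $Z\Omega$ and $Z^\top\Psi$.

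**Quadrature.** For each $p$, fix nodes $0<c_1<\dots<c_p<1$, and let $\Lambda$ be their Lebesgue constant on $[0,1]$. On a grid $t_i=ih$, let $\Pi g$ be the piecewise polynomial of degree at most $p-1$ that interpolates $g$ at the points $t_i+c_\nu h$ in each step. Draw independent uniform points $\xi_i\in(t_i,t_{i+1})$ and set
$$(\mathcal I g)(t)=\int_0^t\Pi g(s)\,ds+h\sum_{i:\ t_{i+1}\le t}(g-\Pi g)(\xi_i).$$

**Levels.** Put $\gamma=9(2\Lambda+1)LT$. Let $\kappa\ge1$ be the smallest integer such that
$$\kappa=J\qquad\text{or}\qquad \gamma^\kappa/\kappa!\le N^{-p-1/2}.\tag{4}$$
(If $L$ is unknown, taking $\kappa=J$ gives the same error bound.)

Level $j\in\{0,\dots,\kappa-1\}$ has step size $h_j=2^jh$ and a quadrature $\mathcal I_j$ on that grid. It also has a reconstruction $\mathcal N_j$ with test matrices $\Omega_j,\Psi_j$, fixed for all time. All random choices are independent. Start from $Y_\kappa(t)\equiv X_0$ and define, for $j=\kappa-1,\dots,0$,
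$$g_j(t)=F(t,Y_{j+1}(t)),\qquad Z_j=X_0+\mathcal I_jg_j,\qquad Y_j(t)=\mathcal N_j(Z_j(t)).\tag{5}$$
The output is $Y(t)=[Y_0(t)]_r$.

**Implementation and cost.** The matrices $Z_j$ are never formed. By linearity, their sketches are
$$\mathsf K_j=X_0\Omega_j+\mathcal I_j(g_j\Omega_j),\qquad \mathsf L_j=X_0^\top\Psi_j+\mathcal I_j(g_j^\top\Psi_j).$$
One step of level $j$ reconstructs $Y_{j+1}$ at $p+1$ interior times and performs $k+\ell$ products at each. This determines $\mathsf K_j$ and $\mathsf L_j$ on the whole step, including its endpoint. Each reconstruction costs $O((m+n)k^2)$ operations.

Every step of level $j+1$ contains two steps of level $j$. After performing it, we perform those two steps, and continue recursively. Each level therefore stores only its test matrices and the data for its current step, which is $O((m+n)k)$ numbers.

There are $\sum_jN/2^j<2N$ steps in total, hence fewer than $2(p+1)(k+\ell)N$ products. Finally, $\kappa!\ge(\kappa/e)^\kappa$ and (4) give $\kappa=O(\log N/\log\log N)$. This proves the cost statements in Theorem 1.

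## 3. Two lemmas

The function $d_r$ is a distance to a set, so it is 1-Lipschitz. In particular,
$$\|[Z]_r-X\|\le d_r(Z)+\|Z-X\|\le d_r(X)+2\|Z-X\|.\tag{6}$$

**Lemma 2.** For every fixed $Z$, we have $\|\mathcal N(Z)-Z\|_{L^q}\le2d_r(Z)$. If $Z$ is random and independent of $(\Omega,\Psi)$, and $X$ is fixed, then
$$\|\mathcal N(Z)-X\|_{L^q}\le2d_r(X)+3\|Z-X\|_{L^q}.\tag{7}$$

*Proof.* **Step 1: a Gaussian estimate.** Let $G\in\mathbb R^{s\times w}$ and $G'\in\mathbb R^{d\times w}$ be independent standard Gaussian matrices with $w\ge2s+q-1$. We claim that every fixed matrix $H$ with $d$ columns satisfies
$$\|HG'G^\dagger\|_{L^q}\le\|H\|.\tag{8}$$

Let $x\in\mathbb R^w$ be standard Gaussian and independent of $G$. Then $z=(GG^\top)^{-1/2}Gx$ is standard Gaussian in $\mathbb R^s$ and independent of $G$, and
$$\|x^\top G^\dagger\|^2=z^\top(GG^\top)^{-1}z .$$
By rotation invariance, this has the law of $\|z\|^2((GG^\top)^{-1})_{11}$. The reciprocal of the last factor is the squared distance of the first row of $G$ from the span of the other rows. Hence the law is that of a ratio $\chi^2_s/\chi^2_{w-s+1}$ of independent variables. The moments of the chi-square law give
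$$\mathbb E\|x^\top G^\dagger\|^q=\prod_{i=0}^{q/2-1}\frac{s+2i}{w-s+1-q+2i}\le1 .$$
Row $i$ of $HG'$ is independent of $G$ and has the law of $\|H_{i,:}\|\,x^\top$. Applying the triangle inequality in $L^{q/2}$ to the sum of the squared row norms of $HG'G^\dagger$ gives (8).

**Step 2: the basis.** Let $(V_1,V_2)$ be orthogonal, where $V_1$ contains $\min(r,n)$ leading right singular vectors of $Z$. Then $\|ZV_2\|=d_r(Z)$, and $G=V_1^\top\Omega$ and $G'=V_2^\top\Omega$ are independent standard Gaussian matrices. The columns of $Z\Omega G^\dagger V_1^\top$ lie in the range of $U$, and almost surely
$$Z-Z\Omega G^\dagger V_1^\top=ZV_2V_2^\top-ZV_2G'G^\dagger V_1^\top .$$
The two terms on the right are orthogonal. By (8),
$$\|(I-UU^\top)Z\|_{L^q}^2\le 2d_r(Z)^2.\tag{9}$$

**Step 3: the coefficients.** Condition on $\Omega$ and complete $U$ to an orthogonal matrix $(U,U_\perp)$. Then $U^\top\Psi$ and $U_\perp^\top\Psi$ are independent standard Gaussian matrices. Almost surely,
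$$\mathcal N(Z)-Z=U(\Psi^\top U)^\dagger(\Psi^\top U_\perp)U_\perp^\top Z-U_\perp U_\perp^\top Z .$$
These terms are again orthogonal. Since $U$ has at most $k$ columns and $\ell=2k+q-1$, estimate (8) applies to the transpose of the first term. Thus
$$\mathbb E\big[\|\mathcal N(Z)-Z\|^q\mid\Omega\big]\le2^{q/2}\|U_\perp^\top Z\|^q .$$
Together with (9), this proves the first assertion. For (7), condition on $Z$ and use $d_r(Z)\le d_r(X)+\|Z-X\|$. ∎

**Lemma 3.** Let $\mathcal I$ have step size $h$, and let $0\le t\le T$.

(a) If $g\in C^p$ is deterministic and $\|g^{(p)}\|\le M$, then
$$\Big\|\mathcal Ig(t)-\int_0^tg\Big\|_{L^q}\le3\sqrt{qT}\,\frac{M}{p!}\,h^{p+1/2}.$$

(b) Let $w$ be a jointly measurable random function independent of $(\xi_i)$. Suppose that $\|w(s)\|_{L^q}\le\phi(s)$, where $\phi\ge0$ is nondecreasing on $[0,\infty)$. Then
$$\|\mathcal Iw(t)\|_{L^q}\le(2\Lambda+1)\int_0^{t+2h}\phi(s)\,ds .$$

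*Proof.* (a) If $\eta_1,\dots,\eta_d$ are independent random matrices with $\|\eta_i\|\le b$, then
$$\Big\|\sum_i(\eta_i-\mathbb E\eta_i)\Big\|_{L^q}\le2\Big\|\sum_i\sigma_i\eta_i\Big\|_{L^q}\le2b\sqrt{qd},\tag{10}$$
where the $\sigma_i$ are independent random signs. The first inequality is symmetrization. For the second, condition on the $\eta_i$, apply Khintchine's inequality with constant $\sqrt q$ to each entry, and sum the squared entries in $L^{q/2}$.

Put $\rho=g-\Pi g$. Testing against unit matrices and using the scalar interpolation remainder gives $\|\rho\|\le\mu:=Mh^p/p!$. Let $t_*$ be the last grid point not exceeding $t$. Since $\mathbb E\,h\rho(\xi_i)=\int_{t_i}^{t_{i+1}}\rho$, we have
$$\mathcal Ig(t)-\int_0^tg=\sum_{t_{i+1}\le t}\big(h\rho(\xi_i)-\mathbb E\,h\rho(\xi_i)\big)-\int_{t_*}^t\rho .$$
By (10), the $L^q$ norm of this is at most $2\mu\sqrt{qTh}+h\mu\le3\mu\sqrt{qTh}$.

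(b) For fixed $s\in(t_i,t_{i+1})$, we have $\|w(s)\|_{L^q}\le\phi(t_{i+1})$ and $\|\Pi w(s)\|_{L^q}\le\Lambda\phi(t_{i+1})$. By independence, the same bounds hold at $s=\xi_i$. So each step with $t_i<t$ contributes at most
$$(2\Lambda+1)h\,\phi(t_{i+1})\le(2\Lambda+1)\int_{t_i+h}^{t_i+2h}\phi .$$
Summing over these steps proves the claim. ∎

## 4. Proof of the main theorem

We first prove a more flexible estimate.

**Theorem 4.** Under Assumption A, run (5) with any $1\le\kappa\le J$ and with rank parameter $r_j$ on level $j$. Start from any deterministic measurable curve $Y_\kappa$ with $\sup_t\|Y_\kappa(t)-A(t)\|\le E$. Then
$$\sup_t\|Y_0(t)-A(t)\|_{L^q}\le\sum_{j=0}^{\kappa-1}\frac{\gamma^j}{j!}\,b_j+\frac{\gamma^\kappa}{\kappa!}\,E,\tag{11}$$
where
$$b_j=2\tau_{r_j}+3\delta+9\sqrt{qT}\,\frac M{p!}\,h_j^{p+1/2}.$$

*Proof.* For $t\ge0$, define the nondecreasing functions
$$e_j(t)=\sup_{0\le s\le\min(t,T)}\|Y_j(s)-A(s)\|_{L^q}.$$
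The curve $Y_{j+1}$ depends only on the random choices of levels with index greater than $j$. This has two consequences.

1. The function $w_j=g_j-\dot A=F(\cdot,Y_{j+1})-F(\cdot,A)$ is independent of the random nodes of level $j$. It satisfies $\|w_j(s)\|_{L^q}\le Le_{j+1}(s)$.
2. The matrix $Z_j(t)$ is independent of $(\Omega_j,\Psi_j)$.

Write
$$Z_j(t)-A(t)=\big(X_0-A(0)\big)+\Big(\mathcal I_j\dot A(t)-\int_0^t\dot A\Big)+\mathcal I_jw_j(t).$$
Bound the last two terms by Lemma 3, and then apply (7) with $X=A(t)$. The resulting bound is nondecreasing in $t$, so
$$e_j(t)\le b_j+a\int_0^{t+2h_j}e_{j+1}(s)\,ds,\qquad a=3(2\Lambda+1)L.\tag{12}$$

Define the positive linear operators $(V_j\phi)(t)=a\int_0^{t+2h_j}\phi$. For $c\ge0$ and integers $i\ge0$,
$$\int_0^{t+2h_j}\frac{(s+c)^i}{i!}\,ds\le\frac{(t+2h_j+c)^{i+1}}{(i+1)!}.$$
Applying this repeatedly, starting with the innermost operator, gives for $j\le\kappa$
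$$(V_0\cdots V_{j-1}1)(T)\le\frac{a^j(T+2h_0+\dots+2h_{j-1})^j}{j!}\le\frac{(3aT)^j}{j!}=\frac{\gamma^j}{j!}.$$
Here we used $h_0+\dots+h_{j-1}<2^jh\le T$. Iterating (12) and using $e_\kappa\le E$ proves (11). ∎

*Proof of Theorem 1.* Take $r_j=r$ and $E=\delta+BT$. Put $\Gamma=\exp(2^{p+1/2}\gamma)$. Since $h_j=2^jh$,
$$\sum_j\frac{\gamma^j}{j!}h_j^{p+1/2}\le\Gamma h^{p+1/2}.$$
Also $\gamma^\kappa/\kappa!\le\Gamma N^{-p-1/2}$. This is immediate in the second case of (4). For $\kappa=J$ it follows from
$$\frac{\gamma^J}{J!}=N^{-p-1/2}\,\frac{(2^{p+1/2}\gamma)^J}{J!}.$$
Now (6) and (11) give
$$\|Y(t)-A(t)\|_{L^q}\le\tau_r+2e^\gamma(2\tau_r+3\delta)+2\Gamma\Big(9\sqrt{qT}\,\frac M{p!}h^{p+1/2}+(\delta+BT)N^{-p-1/2}\Big),$$
which implies (3).

By Markov's inequality, the error at a given time exceeds $e$ times this bound with probability at most $e^{-q}$. A union bound over the $N+1$ grid points finishes the proof. ∎

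Theorem 4 has two further consequences.

**Correcting the midpoint BUG method.** Let $Y_\kappa$ be the piecewise linear interpolant of the midpoint BUG solution. Then $E$ can be taken to be the bound (1) at $i=N$ plus $\frac18h^2\max\|\ddot A\|$. So $\kappa$ correction levels multiply all of (1), including $\hat\varepsilon$ and $N\vartheta$, by $\gamma^\kappa/\kappa!$. They add only a term of the form (3).

**Less storage under algebraic decay.** Suppose $\tau_s\le cs^{-\alpha}$ for all $s\ge1$, and take $r_j=\lceil2^{-j}r\rceil$. Then $\sum_j\gamma^j\tau_{r_j}/j!\le c\,e^{2^\alpha\gamma}r^{-\alpha}$. The rate $r^{-\alpha}$ is retained, and the storage drops to $O((m+n)(r+q\kappa))$.

## 5. Comparison and optimality

### The new bound recovers the old ones

**Proposition 5.** Let $N\ge p$, and let $X_0,\dots,X_N$ be any matrices of rank at most $s$ with $\max_i\|X_i-A(t_i)\|\le E$. Then
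$$\tau_{(p+1)s}\le C_p(E+Mh^{p+1}).$$

*Proof.* Given $t$, choose $p+1$ consecutive grid points whose convex hull contains $t$. The Lagrange interpolant of the corresponding $X_i$ has rank at most $(p+1)s$ at $t$. It differs from the interpolant of the $A(t_i)$ by at most $C_pE$. The latter differs from $A(t)$ by at most $C_pMh^{p+1}$. ∎

Take $r=(p+1)s$ and $q=2$. Then the right side of (3) is at most $C(E+h^{p+1/2})$, where $E$ is the *actual* error of any rank-$s$ method started from $X_0$. In particular, $E$ can be replaced by (1) or (2). For a fixed-rank bound $C(\delta+\varepsilon+h^p)$, no rank increase is needed, since letting $h\to0$ gives $\tau_r\le C(\delta+\varepsilon)$.

The normal-component bound behaves differently from $\tau_r$: on a fixed neighbourhood, it hardly decreases with the rank.

**Proposition 6.** Fix $t$ and an open set $\mathcal U\subset\mathbb R^{m\times n}$ that contains a matrix of rank $r$. Let $\varepsilon_s$ be the supremum of the norm of the normal component of $F(t,Y)$ over all $Y\in\mathcal U$ of rank $s$. For $r<s\le\min(m,n)$,
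$$\varepsilon_s^2\ge\frac{(m-s)(n-s)}{(m-r)(n-r)}\,\varepsilon_r^2 .$$

*Proof.* Let $Y=USV^\top\in\mathcal U$ have rank $r$. The normal component at $Y$ is $W=(I-UU^\top)F(t,Y)(I-VV^\top)$. Choose independent, uniformly distributed orthonormal $(s-r)$-frames $U'\perp U$ and $V'\perp V$.

For small $\sigma>0$, the matrix $Y+\sigma U'V'^\top$ lies in $\mathcal U$ and has rank $s$. As $\sigma\to0$, the normal component there tends to $(I-U'U'^\top)W(I-V'V'^\top)$. This limit therefore has norm at most $\varepsilon_s$. Its expected squared norm is $\frac{m-s}{m-r}\frac{n-s}{n-r}\|W\|^2$. ∎

### Lower bounds

By the definition of $\tau_r$, every output of rank at most $r$ has $\sup_t\|Y(t)-A(t)\|_{L^q}\ge\tau_r$. So this term of (3) is optimal up to a constant on every problem.

**Proposition 7.** Consider algorithms that access $F$ through at most $Q\ge1$ adaptively chosen products, with $A(0)=X_0=0$.

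(a) Let the algorithm be deterministic and $Q<\min(m,n)$. For every $\varepsilon>0$ there is a problem with $\|F\|\equiv\varepsilon$ and $\delta=\tau_1=L=M=0$ on which the error at time $T$ is at least $\varepsilon T$.

(b) Let the algorithm be randomized and $M>0$. There is a problem with $\delta=\tau_1=L=0$, $\|A^{(p+1)}\|\le M$ and $B\le MT^p$ on which the root-mean-square error at time $T$ is at least $c_pMT^{p+1}Q^{-p-1/2}$, where $c_p>0$.

*Proof.* (a) Run the algorithm on $F=0$. Choose unit vectors $u$ and $v$ orthogonal to all its left and right query vectors, respectively. The fields $F\equiv\pm\varepsilon uv^\top$ give the same answers, hence the same output. Their solutions at time $T$ are $2\varepsilon T$ apart.

(b) This is Bakhvalov's classical argument for quadrature. Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$ and $|\varphi^{(p)}|\le1$. Put $w=T/(2Q)$. Let $F(t,Y)$ have the single nonzero entry
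$$F_{11}(t,Y)=Mw^p\sum_{i=0}^{2Q-1}\sigma_i\,\varphi(t/w-i),$$
with independent random signs $\sigma_i$. Each product depends on at most one sign, which we reveal to the algorithm.

Condition on the algorithm's randomness and on the revealed signs. At least $Q$ signs remain independent and uniform, so the conditional variance of $A_{11}(T)$ is at least $Q(Mw^{p+1}\int\varphi)^2$. This bounds from below the mean-square error averaged over the signs. It therefore bounds the mean-square error for some fixed choice of signs. ∎

Part (a) shows that the term $\varepsilon$ is unavoidable for deterministic methods in this model. Part (b) shows that the exponent in (3) is optimal for $O(N)$ products.

Full access to $F$ does not give (3) for SVD step truncation at low rank either. By a *step-truncation scheme of working rank $R$* we mean the following. From $X_i$, take one step with the exact flow or with a fixed consistent Runge–Kutta method. Obtain $X_{i+1}$ by retaining at most $R$ leading singular triplets. The number retained may be chosen by any rule, and the retained singular values may be modified.

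**Proposition 8.** Let $T=1$ and let $N$ be sufficiently large, depending only on the Runge–Kutta method. For every $R\ge1$ there is a problem of size $m=n=4R+1$, with $X_0=0$, $\delta=L=0$, $M=1$ and $B\le2$, on which every such scheme satisfies
$$\|X_N-A(1)\|\ge\tfrac19\sqrt{N/R}\;(\tau_1+h^p).$$

*Proof.* Put $\lambda=\sqrt N$ and $\eta=\lambda^{-p-1}/\sqrt{2R}$. Define
$$A(t)=\eta\operatorname{diag}\big(\lambda t/2,\ \sin(\lambda t)I_{2R},\ (\cos(\lambda t)-1)I_{2R}\big),\qquad F(t,Y)=\dot A(t).$$
Then $M=1$ and $B\le2$. Also $\tau_1\le2\lambda^{-p-1}$ and $h^p\le\lambda^{-p-1}$.

Before truncation, step $i$ adds the increment
$$h\eta\lambda\operatorname{diag}\big(\tfrac12,\ (\operatorname{Re}z_i)I_{2R},\ -(\operatorname{Im}z_i)I_{2R}\big),$$
where $z_i$ is the exact or quadrature average of $e^{\mathrm i\lambda t}$ over the step. Since $\lambda h\to0$, we have $|z_i|>1/\sqrt2$ for all $i$ once $N$ is large. The lower $4R\times4R$ block of the increment then has at least $2R$ singular values strictly greater than $h\eta\lambda/2$.

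Suppose that the first row and column of $X_i$ vanish. Since $X_i$ has rank at most $R$, Weyl's inequality shows that the lower block of the updated matrix still has at least $R$ such singular values. The leading $R$ singular triplets therefore belong to that block, and the first row and column of $X_{i+1}$ vanish.

By induction, the final error is at least
$$A_{11}(1)=\frac{\lambda^{-p-1}\sqrt N}{2\sqrt{2R}}\ge\frac{\sqrt{N/R}}{6\sqrt2}\,(\tau_1+h^p).\qquad∎$$

## 6. Stiff problems

Let $F(t,Y)=D_1Y+YD_2^\top+G(t,Y)$, where $e^{tD_1}$ and $e^{tD_2}$ have spectral norm at most 1 for $t\ge0$. Assume that $G$ is continuous and $L$-Lipschitz in $Y$. Assume that $g_*(t)=G(t,A(t))$ is $C^p$, with $\|g_*\|\le B$ and $\|g_*^{(p)}\|\le M$. The stiffness-independent bounds in [16, 17] contain the normal component of $G$. We remove it.

Put $S(t)Z=e^{tD_1}Ze^{tD_2^\top}$. This map increases neither norm nor rank. On level $j$, for an interval $I=[u,v]$ whose left endpoint is a grid point, define
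$$W_I[g]=\int_u^vS(v-s)\Pi g(s)\,ds+h_j\sum_{[t_i,t_{i+1}]\subset I}S(v-\xi_i)(g-\Pi g)(\xi_i).$$

Given $t$, let $t_i$ be the last grid point of level $j$ not exceeding $t$. The binary expansion of $i$, read from the largest digit, splits $[0,t_i]$ into dyadic intervals of distinct lengths. Append $[t_i,t]$ if $t>t_i$. This gives a partition $\mathcal P_j(t)$ of $[0,t]$ into at most $J+1$ intervals.

Give $\mathcal N_j$ the rank parameter $2r$, and choose $\kappa$ by (4) with $2\gamma$ in place of $\gamma$. Set $Y_\kappa(t)=S(t)X_0$, $g_j=G(\cdot,Y_{j+1})$ and
$$Y_j(t)=\Big[S(t)X_0+\sum_{I=[u,v]\in\mathcal P_j(t)}S(t-v)\,\mathcal N_j(W_I[g_j])\Big]_r .$$

The sketches of $W_I$ are sums and integrals of thin matrices, because
$$(S(v-s)Z)\Omega=e^{(v-s)D_1}Z\big(e^{(v-s)D_2^\top}\Omega\big),$$
and similarly for $\Psi$. The endpoint $v$ is known in advance, so they can be accumulated forward in time. At any time, at most $J+1$ dyadic intervals are in progress and at most $J+1$ completed ones are still needed. Storage thus grows by a factor $O(\log N)$. We assume that these thin integrals are evaluated exactly, as the substeps are in the analysis of [1].

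**Theorem 9.** This method produces $Y_0(t)$ of rank at most $r$ with
$$\sup_t\|Y_0(t)-A(t)\|_{L^q}\le C\big(\delta+\tau_r\log_2N+\sqrt q\,h^{p+1/2}\big).$$
The constant $C$ depends only on $p,L,B,M,T$, and not on $D_1$ or $D_2$.

*Proof.* For $I=[u,v]$, variation of constants gives
$$\Delta_I:=\int_u^vS(v-s)g_*(s)\,ds=A(v)-S(v-u)A(u).$$
Hence $d_{2r}(\Delta_I)\le2\tau_r$. Moreover,
$$A(t)=S(t)A(0)+\sum_{I=[u,v]\in\mathcal P_j(t)}S(t-v)\Delta_I .$$
Each $W_I[g_j]$ is independent of $(\Omega_j,\Psi_j)$. So (6) and (7) give
$$\|Y_j(t)-A(t)\|_{L^q}\le\tau_r+2\delta+8(J+1)\tau_r+6\sum_I\|W_I[g_j]-\Delta_I\|_{L^q}.$$

Put $\mu_j=Mh_j^p/p!$. As in Lemma 3(a), estimate (10) bounds $\|W_I[g_*]-\Delta_I\|_{L^q}$ by $2\mu_j\sqrt{q|I|h_j}$ for each dyadic interval. The final partial step contributes at most $h_j\mu_j$. The dyadic lengths are distinct, so their square roots sum to at most $\sqrt T/(1-2^{-1/2})$. Therefore
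$$\sum_I\|W_I[g_*]-\Delta_I\|_{L^q}\le8\mu_j\sqrt{qTh_j}.$$

The proof of Lemma 3(b) estimates each step separately, and $S$ is a contraction. With $e_j$ defined as before, it gives
$$\sum_I\|W_I[g_j-g_*]\|_{L^q}\le(2\Lambda+1)L\int_0^{t+2h_j}e_{j+1}(s)\,ds.$$
Thus (12) holds with $2a$ in place of $a$ and with
$$b_j=(8J+9)\tau_r+2\delta+48\sqrt{qT}\,\frac M{p!}\,h_j^{p+1/2}.$$
Also $e_\kappa\le\delta+BT$. The iteration and summation in Section 4, with $2\gamma$ in place of $\gamma$, complete the proof. ∎

## 7. Limitations

The guarantees are probabilistic, which Proposition 7(a) shows to be necessary when $F$ is accessed through products. For fixed $q$, the storage in Theorem 1 exceeds that of BUG by a factor $O(\log N/\log\log N)$. We do not know whether this factor can be removed in general. The constants are exponential in $LT$, with a larger exponent than in the usual Gronwall bound. We do not claim the conservation properties of the Galerkin step in [1], and we have not tested the method numerically.
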